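\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{FACT}[theorem]{Fact}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\wh}{\widehat}

\title[Stable Structures without Morse-Bott Perturbations]
{Stable Hamiltonian Structures without Morse-Bott Perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

The analysis behind symplectic field theory (SFT), \cite{EGH}, starts from a
stable Hamiltonian structure and an assumption on its periodic orbits. The
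compactness theorem in \cite{BEHWZ} needs the orbits to be nondegenerate or at
least Morse-Bott. For a contact form this is a generic property. A general
structure has to be perturbed without losing its stability. Fish and Hofer build
their M-polyfolds for SFT in the nondegenerate case. They suggest that a
perturbation to the Morse-Bott case is always possible, and note that their
constructions extend to that case, see the appendix on stable Hamiltonian
structures in \cite{FH}.

We shall prove that in every odd dimension $\geq 5$ there are stable Hamiltonian
structures which admit no such perturbation. This holds even if the two-form is
only required to stay $C^1$-close, its cohomology class may change, and the
stabilizing one-form is chosen afresh with no closeness condition at all.

The problem goes back to Cieliebak, Frauenfelder and Paternain, \cite{CFP}. They
showed that stability is not an open condition, and suspected that the
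perturbations needed for SFT might not exist. Their example is Anosov and hence
itself nondegenerate. Cieliebak and Volkov, \cite{CV}, proved that in dimension
three nondegenerate structures are not $C^2$-dense, but that a $C^1$-small stable
homotopy always leads to a Morse-Bott structure. Our result says that this remedy
exists only in dimension three. In higher dimensions Cardona and Gironella,
\cite{CG}, found pairs $(\lambda,\omega)$ which are not $C^2$-limits of
nondegenerate pairs. Their result does not exclude Morse-Bott approximations. It
also depends on keeping $\lambda$ close and so, as they point out, does not apply
to stable hypersurfaces. We shall remove both restrictions.

The results are stated in Section \ref{SEC1}, and Section \ref{SEC2} recalls what
we need from hyperbolic dynamics. In Section \ref{SEC3} we show that near certain
flat symplectic bundles a stabilizing form always produces a flat connection. We
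call this {\bf flat rigidity}. In Section \ref{SEC4} we build such a bundle over a
graph manifold, chosen so that the relations in its fundamental group force
degenerate orbits. This is the {\bf graph manifold construction}. The proofs are
completed in Section \ref{SEC5}.

\section{The Basic Results}\label{SEC1}

\subsection{Notions and Statements}

Let $M$ be a closed connected oriented manifold of dimension $2n+1$. A
{\bf Hamiltonian structure} is a closed two-form $\omega$ of rank $2n$. A one-form
$\lambda$ {\bf stabilizes} $\omega$ if
$$
\lambda\wedge\omega^n>0\quad\text{and}\quad \ker\omega\subset\ker d\lambda .
$$
In this case $(\lambda,\omega)$ is a {\bf stable Hamiltonian structure}. Its Reeb
vector field $R$ is defined by $i_R\omega=0$ and $\lambda(R)=1$, and we denote its
flow by $\phi_R^t$. A {\bf stable homotopy} is a path of stable Hamiltonian
structures along which $[\omega]$ is constant. All forms are smooth.

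\begin{definition}
The pair $(\lambda,\omega)$ is {\bf Morse-Bott} if for every $T>0$ the set
$\mathcal N_T=\{x\mid\phi_R^T(x)=x\}$ is a submanifold, possibly with components
of different dimensions, and $T_x\mathcal N_T=\ker(d\phi_R^T(x)-\Id)$ for all
$x\in\mathcal N_T$.
\end{definition}

Nondegenerate structures are Morse-Bott. The definition in \cite{BEHWZ} asks in
addition that $\omega|\mathcal N_T$ has locally constant rank, so our negative
results hold for that definition as well. The main result is the following.

\begin{theorem}\label{MAIN}
For every $n\geq2$ there exist a closed manifold $M$ of dimension $2n+1$, a stable
Hamiltonian structure $(\lambda_0,\omega_0)$ on $M$, and a $C^1$-neighborhood
$\mathcal U$ of $\omega_0$ in the space of all closed two-forms, with the following
properties.
\begin{itemize}
\item[(1)] If $\omega\in\mathcal U$ and $\lambda$ is any one-form stabilizing
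$\omega$, then $(\lambda,\omega)$ is not Morse-Bott.
\item[(2)] Given $j\geq1$ one can shrink $\mathcal U$ so that every such
$(\lambda,\omega)$ has a periodic orbit whose return map has the form
$$
(w,z)\mapsto\big(P_1(w,z),\ z+O(|z|^{j+1})\big)
$$
in smooth coordinates $(w,z)\in\R^2\times\R^{2n-2}$ centered at the orbit.
\end{itemize}
\end{theorem}

The proof is given in Subsection \ref{PROOFMAIN}. At an orbit as in (2) the
asymptotic operator has a kernel for every choice of almost complex structure, so
there are no admissible weights in the sense of \cite{FH}. By (1), passing to the
Morse-Bott version of the theory does not help.

\begin{corollary}
In every even dimension $\geq6$ there is a symplectic manifold containing a closed
stable hypersurface such that no $C^2$-close hypersurface is both stable and
Morse-Bott.
\end{corollary}

\begin{proof}
Take $\{0\}\times M$ in $((-\varepsilon,\varepsilon)\times M,\omega_0+d(s\lambda_0))$.
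A $C^2$-close hypersurface is the graph of a $C^2$-small function $f$. It carries
the Hamiltonian structure $\omega_0+d(f\lambda_0)$, which belongs to $\mathcal U$.
\end{proof}

If $\lambda$ has to stay close as well, the failure occurs on every manifold which
carries a contact form, and in every stable homotopy class which is regular in the
sense of \cite{CG}.

\begin{theorem}\label{PAIRS}
Let $n\geq2$ and let $(\lambda,\omega)$ be a stable Hamiltonian structure on $M$.
Assume that $d\lambda$ is a nonzero constant multiple of $\omega$ on some nonempty
open set. Then $(\lambda,\omega)$ is stably homotopic to a pair which has a
$C^{2n}$-neighborhood containing no Morse-Bott pair.
\end{theorem}

This is more elementary than Theorem \ref{MAIN} and is proved in Subsection
\ref{PROOFPAIRS}.

\begin{remark}
Both theorems concern small perturbations. We do not decide whether every stable
homotopy class contains a Morse-Bott structure somewhere. The form $\omega_0$ in
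Theorem \ref{MAIN} is not exact, so we also do not decide the corresponding
question for hypersurfaces in $\R^{2n+2}$.
\end{remark}

\subsection{The Basic Idea}

For a general Hamiltonian structure the return maps of different periodic orbits
can be perturbed independently of each other. We shall arrange that stability
destroys this independence.

Our manifold is a flat bundle of symplectic tori over a three-dimensional contact
Anosov flow on a manifold $Q$. It is chosen so that no nearby flow has a
nonconstant first integral. If $\lambda$ stabilizes a nearby $\omega$, the
eigenvalues of $d\lambda$ relative to $\omega$ are first integrals and hence
constants. It turns out that a constant combination $\omega-a^{-1}d\lambda$ has a
three-dimensional kernel, and this kernel is again a flat connection. The return
maps in the fiber direction are therefore values of a representation of
$\pi_1(Q)$.

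We take for $Q$ a graph manifold. The fiber class $h_1$ of one Seifert piece
commutes with an element acting hyperbolically, which forces $h_1$ to act
trivially. The fiber class $h_2$ of a neighboring piece then acts like a periodic
orbit, for which we arrange a fixed point with simple spectrum. Since $h_2$ is
central in its piece, all commutators in that piece fix this point with derivative
$\Id$. One of them is a periodic orbit which does not act as the identity, and this
is incompatible with the Morse-Bott condition.

Several ingredients have predecessors. The first integrals obtained by comparing
$d\lambda$ with $\omega$ are used in \cite{CV,CG}, and they are combined with
hyperbolicity in \cite{CFP}. The discreteness of the centralizer of an expansive
map is due to Walters, \cite{W}. A common fixed point of a centralizer and the
linear action at it are used, for a different purpose, by Franks and Handel,
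\cite{FrH}.

\section{Results from Hyperbolic Dynamics}\label{SEC2}

\subsection{Persistence}

We say that a flow $\phi^t$ with generator $X$ on a closed manifold is
{\bf partially hyperbolic} if it preserves a continuous splitting
$TM=E^s\oplus E^c\oplus E^u$ with $X\in E^c$, and there are constants $C$ and
$0<\eta<\mu$ such that for $t\geq0$
\begin{equation}\label{RATES}
\|d\phi^t|E^s\|,\ \|d\phi^{-t}|E^u\|\leq Ce^{-\mu t},\qquad
\|d\phi^{\pm t}|E^c\|\leq Ce^{\eta t}.
\end{equation}

\begin{theorem}[\cite{HPS}]\label{HPS}
Let $X_0$ generate a partially hyperbolic flow, and let $L^0$ be a closed invariant
submanifold with $TL^0=E^c|L^0$. For $X$ sufficiently $C^1$-close to $X_0$ the
following holds.
\begin{itemize}
\item[(1)] The flow of $X$ is partially hyperbolic, and its splitting depends
continuously on $X$. The bundle $E^u$ is tangent to the strong unstable foliation.
Compact parts of its leaves depend $C^1$-continuously on the base point and on $X$.
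\item[(2)] There is an invariant $C^1$-submanifold $L$ which is $C^1$-close to
$L^0$ and tangent to $E^c$. The points converging to $L$ in forward time form an
immersed $C^1$-submanifold $W^s(L)$ tangent to $E^s\oplus E^c$, whose compact parts
depend $C^1$-continuously on $X$.
\end{itemize}
\end{theorem}

We also need two standard facts, see \cite{KH,FiH}.

\begin{FACT}\label{ANOSOV}
{\em (1)} A hyperbolic automorphism $g$ of a torus is transitive and expansive. A
diffeomorphism which is $C^1$-close to $g$ is conjugate to $g$ by a homeomorphism
which is $C^0$-close to the identity.

{\em (2)} Every weak unstable leaf of a volume preserving Anosov flow on a closed
connected manifold is dense.
\end{FACT}

\subsection{Contact Surgery}

Let $\Sigma$ be a closed oriented hyperbolic surface, cut into $\Sigma_1$ and
$\Sigma_2$ by a simple closed geodesic. The unit tangent bundle of $\Sigma$ is the
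union of the unit tangent bundles $V_1,V_2$ of $\Sigma_1,\Sigma_2$ along a torus
$\mathbb T$. This torus contains two periodic orbits of the geodesic flow, and
their classes in $H_1(\mathbb T)$ are opposite. Let $c$ be the one which orients
the geodesic as the boundary of $\Sigma_2$, and let $h_i$ be the class of the
oriented fiber of $V_i$. The following flows were found by Handel and Thurston,
\cite{HT}, and their contact version is due to Foulon and Hasselblatt.

\begin{theorem}[\cite{FoH,FHV}]\label{SURGERY}
There is a sign $\epsilon=\pm1$ such that for every integer $q\geq1$ the following
holds. One can reglue $V_1$ and $V_2$ by a multiple Dehn twist of $\mathbb T$ along
$c$, supported away from the two periodic orbits, with
\begin{equation}\label{GLUE}
h_2=h_1+\epsilon q\,c\quad\text{in }H_1(\mathbb T),
\end{equation}
so that the resulting closed manifold carries a contact form with Anosov Reeb flow.
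On $V_1$ and $V_2$ the Reeb vector field is a positive multiple of the geodesic
vector field.
\end{theorem}

In particular every oriented closed geodesic contained in $\Sigma_1$ or $\Sigma_2$
still defines a periodic orbit.

\section{Flat Rigidity}\label{SEC3}

\subsection{Basic Construction}

Let $m\geq1$ and let $F=\R^{2m}/\Z^{2m}$ be the standard symplectic torus. Assume
we are given a closed connected three-manifold $Q$ with contact form $\alpha$, and
a homomorphism $\rho:\pi_1(Q)\to\mathrm{Symp}(F)$. Denote by $\pi:M\to Q$ the flat
bundle with fiber $F$ and holonomy $\rho$, and by $D_0$ its horizontal
distribution. The symplectic forms on the fibers extend to a closed two-form $\tau$
with kernel $D_0$. Define
\begin{equation}\label{MODEL}
\lambda_0=\pi^*\alpha,\qquad\omega_0=\pi^*d\alpha+\tau .
\end{equation}
This is a stable Hamiltonian structure on a manifold of dimension $2m+3$. Its Reeb
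vector field $R_0$ is the horizontal lift of the Reeb vector field of $\alpha$.

\begin{definition}
We call $(Q,\alpha,\rho)$ {\bf admissible} provided the following holds.
\begin{itemize}
\item[(A1)] The Reeb flow of $\alpha$ is Anosov with contraction and expansion rate
$\mu$. The derivative of the flow of $R_0$ along the fibers is bounded by
$Ce^{\eta|t|}$ with $0<\eta<\mu$.
\item[(A2)] There is a periodic orbit $\delta$ in $Q$ whose holonomy is a
hyperbolic automorphism of $F$.
\item[(A3)] There are periodic orbits $\delta_+,\delta_-$ in $Q$ with
$[\delta_+]+[\delta_-]=0$ in $H_1(Q;\R)$.
\end{itemize}
\end{definition}

In the main result of this section all convergence statements refer to
$\omega\to\omega_0$ in $C^1$, and they are uniform in $\lambda$.

\begin{theorem}[Flat Rigidity]\label{RIGID}
Let $(Q,\alpha,\rho)$ be admissible and let $\mathcal O$ be a finite set of
periodic orbits in $Q$. There is a $C^1$-neighborhood $\mathcal U$ of $\omega_0$ in
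the closed two-forms such that the following holds whenever $\omega\in\mathcal U$
and $\lambda$ stabilizes $\omega$.
\begin{itemize}
\item[(1)] There is a constant $a\neq0$ such that $\ker(\omega-a^{-1}d\lambda)$ is
a flat connection on $\pi:M\to Q$. Its holonomy
$\rho_\omega:\pi_1(Q)\to\mathrm{Diff}(F)$ satisfies $\rho_\omega(u)\to\rho(u)$ in
$C^0$ for every $u\in\pi_1(Q)$.
\end{itemize}
Moreover, if the conjugacy class of $u$ is represented by an orbit in $\mathcal O$,
we have:
\begin{itemize}
\item[(2)] $\rho_\omega(u)=\kappa f\kappa^{-1}$ for $C^1$-diffeomorphisms $\kappa$
and $f$ with $\kappa\to\Id$ in $C^0$ and $f\to\rho(u)$ in $C^1$.
\item[(3)] Every fixed point $p$ of $\rho_\omega(u)$ determines a periodic orbit of
$(\lambda,\omega)$. In smooth coordinates $(w,z)\in\R^2\times F$ near $(0,p)$ its
return map has the form $(w,z)\mapsto(P_1(w,z),\rho_\omega(u)(z))$.
\item[(4)] If $(\lambda,\omega)$ is Morse-Bott and $\rho_\omega(u)$ has a fixed
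point with derivative $\Id$, then $\rho_\omega(u)=\Id$.
\end{itemize}
\end{theorem}

The proof needs some preparation and is completed in Subsection \ref{HOLONOMY}. We
may assume that $\delta,\delta_\pm\in\mathcal O$.

\subsection{First Integrals}

By (A1) the flow of $R_0$ is partially hyperbolic. Its bundles $E^s$ and $E^u$ are
the horizontal lifts of the stable and unstable line fields on $Q$. Its bundle
$E^c$ is spanned by $R_0$ and the tangent spaces of the fibers.

A closed two-form $\omega$ which is $C^1$-close to $\omega_0$ is a Hamiltonian
structure. Define $X$ by $i_X\omega=0$ and $\lambda_0(X)=1$, and let $\phi^t$ be
its flow. Note that $X$ does not involve a stabilizing form and is $C^1$-close to
$R_0$. From now on $E^s,E^c,E^u$ denote the bundles of $X$. For
$\gamma\in\mathcal O$, Theorem \ref{HPS} gives an invariant submanifold $L_\gamma$
near $\pi^{-1}(\gamma)$.

Take a small disk $\Delta\subset Q$ which meets $\gamma$ transversally and only at
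its center. We identify the fiber over the center with $F$ and put
$$
S_\gamma=\pi^{-1}(\Delta),\qquad F_\gamma=L_\gamma\cap S_\gamma .
$$
Then $F_\gamma$ is a $C^1$-small graph over $F$. The return map $P_\gamma$ of $X$
to $S_\gamma$ is defined near $F$, preserves $F_\gamma$, and is $C^1$-close to the
return map of $R_0$. Hence, viewed as a diffeomorphism of $F$,
\begin{equation}\label{CLOSE}
f_\gamma:=P_\gamma|F_\gamma\ \text{ is $C^1$-close to the holonomy of $D_0$ along
$\gamma$.}
\end{equation}

\begin{lemma}\label{INTEGRALS}
If $\omega$ is sufficiently $C^1$-close to $\omega_0$, every continuous
$\phi^t$-invariant function on $M$ is constant.
\end{lemma}

\begin{proof}
By (A2), \eqref{CLOSE} and Fact \ref{ANOSOV}(1) the map $f_\delta$ is transitive.
An invariant continuous function is therefore constant on $L_\delta$, and
consequently on $W^s(L_\delta)$. It remains to show that $W^s(L_\delta)$ is dense.

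By Fact \ref{ANOSOV}(2) every weak unstable leaf in $Q$ meets the stable manifold
$W^s(\delta)$. Since $W^s(\delta)$ is flow invariant, every strong unstable leaf
meets it as well, and the intersection is transversal. Hence every strong unstable
leaf of $R_0$ meets the hypersurface $\pi^{-1}(W^s(\delta))$ transversally. By
Theorem \ref{HPS} such an intersection persists when we vary the base point of the
leaf and the vector field. Since $M$ is compact we find $\ell>0$ such that, for all
$X$ near $R_0$, every strong unstable arc of length $\ell$ meets $W^s(L_\delta)$.

A nonempty open set contains a strong unstable arc, and the flow stretches this arc
beyond length $\ell$. As $W^s(L_\delta)$ is invariant, it meets the open set.
\end{proof}

\subsection{The Flat Connection}

Assume now that $\lambda$ stabilizes $\omega$. The closed forms $\omega$ and
$d\lambda$ have $X$ in their kernel. They are therefore invariant under $\phi^t$
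and descend to
$$
\nu=TM/\R X=\nu^{su}\oplus\nu^c .
$$
Here $\nu^{su}$ is the image of $E^s\oplus E^u$ and has rank $2$, and $\nu^c$ is
the image of $E^c$ and has rank $2m$.

\begin{lemma}\label{FLAT}
There is a constant $a\neq0$ such that
$$
\ker(\omega-a^{-1}d\lambda)=E^s\oplus\R X\oplus E^u .
$$
\end{lemma}

\begin{proof}
Let $\beta$ be a continuous invariant two-form, $v\in E^s$ and $v'\in E^c$. By
\eqref{RATES},
$$
|\beta(v,v')|=|\beta(d\phi^tv,d\phi^tv')|\leq C'e^{(\eta-\mu)t}\to0
\quad\text{as }t\to\infty .
$$
Reversing time gives the same for $v\in E^u$. Hence $\nu^{su}$ and $\nu^c$ are
orthogonal for both $\omega$ and $d\lambda$, and $\omega$ is nondegenerate on each
of them. We can write
$$
d\lambda=a\,\omega\ \text{ on }\nu^{su},\qquad
(\omega+t\,d\lambda)^m=b(t)\,\omega^m\ \text{ on }\nu^c .
$$
The function $a$ and the coefficients of the polynomial $b$ are continuous and
invariant. By Lemma \ref{INTEGRALS} they are constants.

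The tangent spaces of the closed manifold $F_\delta$ project isomorphically onto
$\nu^c$. Stokes' theorem gives
$$
b(t)\int_{F_\delta}\omega^m=\int_{F_\delta}(\omega+t\,d\lambda)^m
=\int_{F_\delta}\omega^m\neq0,
$$
so that $b\equiv1$. In particular $\omega+t\,d\lambda$ is nondegenerate on $\nu^c$
for every $t\in\R$. We also obtain
$(\omega+t\,d\lambda)^{m+1}=(1+ta)\,\omega^{m+1}$ on $\nu$, and hence as forms on
$M$. The linear term in $t$ reads
\begin{equation}\label{TRACE}
(m+1)\,d\lambda\wedge\omega^m=a\,\omega^{m+1}.
\end{equation}

Suppose that $a=0$. Then $\lambda\wedge\omega^m$ is closed by \eqref{TRACE}. Orient
$\pi^{-1}(\delta_\pm)$ by the orbit followed by the symplectic orientation of the
fiber, and give $L_{\delta_\pm}$ the corresponding orientations. By (A3) the cycle
$L_{\delta_+}+L_{\delta_-}$ is null-homologous over $\R$. On the other hand
$\lambda\wedge\omega^m$ is a positive volume form on both manifolds, because
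$\lambda(X)>0$ and $\omega|\nu^c$ is close to the symplectic form of the fibers.
This contradiction shows that $a\neq0$.

The form $\omega-a^{-1}d\lambda$ vanishes on $\nu^{su}$, makes $\nu^{su}$ and
$\nu^c$ orthogonal, and is nondegenerate on $\nu^c$. This determines its kernel.
\end{proof}

The point of Lemma \ref{FLAT} is that it gives two descriptions of the same bundle
$D=E^s\oplus\R X\oplus E^u$. As the kernel of a closed form of constant rank, $D$
is smooth and integrable. As a sum of invariant bundles of $X$, it is independent
of $\lambda$ and $C^0$-close to $D_0$. No bound on $\lambda$ is needed.

\subsection{Holonomy and Return Maps}\label{HOLONOMY}

\begin{proof}[Proof of Theorem \ref{RIGID}]
(1) The bundle $D$ is integrable and transversal to the compact fibers, so it is a
flat connection. Along a fixed path in $Q$ the differential equation for $D$-parallel
transport is $C^0$-close to the smooth equation for $D_0$. By Gronwall's inequality
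the two parallel transports are $C^0$-close.

(2) Let $\gamma\in\mathcal O$ represent $u$. Changing the base point conjugates the
holonomy by a smooth parallel transport which is $C^0$-close to a fixed
diffeomorphism. For (2)--(4) we may therefore assume that the base point is the
center of $\Delta$ and that $u=[\gamma]$.

The leaves of $D$ give a smooth product structure $S_\gamma=\Delta\times F$. Let
$\pr:S_\gamma\to F$ be the associated projection. The orbits of $X$ lie in leaves
of $D$. An orbit segment from $x$ to $P_\gamma(x)$ projects to a path in $Q$ which,
closed up inside $\Delta$, is homotopic to $\gamma$. Hence
\begin{equation}\label{SEMI}
\pr\circ P_\gamma=\rho_\omega(u)\circ\pr .
\end{equation}
Since $E^c\cap D=\R X$, the restriction $\kappa=\pr|F_\gamma$ is a local
$C^1$-diffeomorphism. Viewed as a map of $F$ it is $C^0$-close to the identity. It
is therefore a covering of degree one, that is, a diffeomorphism. By \eqref{SEMI}
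we have $\rho_\omega(u)=\kappa f_\gamma\kappa^{-1}$, and \eqref{CLOSE} completes
the proof of (2).

(3) The point $x=\kappa^{-1}(p)$ is fixed by $P_\gamma$, and \eqref{SEMI} is the
asserted form of the return map.

(4) Let $Z\subset F$ be the set of fixed points of $\rho_\omega(u)$ with derivative
$\Id$. It is closed, and we show that it is open. Let $p\in Z$ and
$x=\kappa^{-1}(p)$, and let $T$ be the time which the Reeb flow of
$(\lambda,\omega)$ needs to return from $x$ to $x$. The map $d\phi_R^T(x)$ preserves
the splitting $\R R\oplus\ker\lambda$. On $\ker\lambda\cong\nu_x$ it acts as the
linearized return map, which is hyperbolic on $\nu_x^{su}$ and, by (2), the
identity on $\nu_x^c$. Consequently
$$
\ker(d\phi_R^T(x)-\Id)=E_x^c .
$$
By the Morse-Bott condition $\mathcal N_T\cap S_\gamma$ is near $x$ a manifold of
dimension $2m$, tangent at $x$ to $F_\gamma$. Its points near $x$ are fixed by
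$P_\gamma$, and $\pr$ maps them onto a neighborhood of $p$. By \eqref{SEMI} the map
$\rho_\omega(u)$ is the identity near $p$. Thus $Z$ is open. Since $F$ is
connected, $Z\neq\emptyset$ implies $Z=F$.
\end{proof}

\section{The Graph Manifold Construction}\label{SEC4}

Fix $m\geq1$ and put $k=2m+1$. The curve $y^2=x^k-1$ has genus $m$ and the
automorphism $(x,y)\mapsto(\zeta x,y)$, where $\zeta=e^{2\pi i/k}$. On the
holomorphic differentials $x^{l-1}dx/y$, $1\leq l\leq m$, this automorphism has the
eigenvalues $\zeta^l$. Its action on the first homology is therefore a matrix
$$
r\in\mathrm{Sp}(2m,\Z)\subset\mathrm{Symp}(F)
$$
of order $k$ whose eigenvalues are the $2m$ distinct numbers
$\zeta,\dots,\zeta^{k-1}$.

For a group $G$ we write $G^{(1)}=[G,G]$ and $G^{(j+1)}=[G^{(j)},G^{(j)}]$. The aim
of this section is the following result.

\begin{proposition}\label{EXAMPLE}
There exist an admissible triple $(Q,\alpha,\rho)$, a finitely generated subgroup
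$G\subset\pi_1(Q)$, and elements $\delta,c,h_1,h_2\in\pi_1(Q)$ with the following
properties.
\begin{itemize}
\item[(1)] The classes $\delta$ and $c$ are represented by periodic orbits, and
$\rho(\delta)$ is a hyperbolic automorphism of $F$.
\item[(2)] The element $h_1$ commutes with $\delta$, and $\rho(h_1)=\Id$.
\item[(3)] The element $h_2$ belongs to the center of $G$, and $h_2=h_1c^{\,e}$ for
some integer $e$. Moreover $\rho(h_2)=r$, and $\rho(G)$ fixes $0\in F$.
\item[(4)] For every $j\geq1$ some element $u_j\in G^{(j)}$ is represented by a
periodic orbit, and $\rho(u_1)\neq\Id$.
\end{itemize}
\end{proposition}

The proof occupies the following three subsections.

\subsection{The Base}

Let $\Sigma_+$ be a surface of genus $k$ with one boundary circle. Double it along
an arc in its boundary to obtain $\Sigma_2=\Sigma_+\cup\Sigma_-$. This surface has
one boundary circle and an orientation reversing involution $\iota$ which exchanges
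the two halves. We have
$$
\chi(\Sigma_2)=1-4k\equiv1\pmod k .
$$
Give $\Sigma_2$ an $\iota$-invariant hyperbolic metric with geodesic boundary, and
attach a hyperbolic one-holed torus $\Sigma_1$ with the same boundary length. Apply
Theorem \ref{SURGERY} with $q\geq1$ chosen so that
$$
e:=\epsilon q\equiv1\pmod k .
$$
We obtain a contact Anosov flow on $Q_0=V_1\cup_{\mathbb T}V_2$. Let $\mu$ be its
contraction and expansion rate.

Pick two simple closed geodesics $d,d'$ in the interior of $\Sigma_1$ which
intersect exactly once. Let $W$ be the result of cutting $Q_0$ along the torus over
$d'$. For a large integer $N$, to be fixed below, let
$$
Q=W_0\cup W_1\cup\dots\cup W_{N-1}
$$
be the cyclic cover of $Q_0$ formed by $N$ copies of $W$. It carries the lifted
contact form $\alpha$, and the rate $\mu$ does not depend on $N$.

The preimage $\wh V$ of $V_1$ is the unit tangent bundle of a connected surface
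$\wh\Sigma$ with $N$ boundary circles. The preimage of $V_2$ consists of copies
$V^i\subset W_i$, attached to $\wh V$ along tori $\mathbb T^i$. Take the base point
on $\mathbb T^0$, regard $c,h_1,h_2$ as elements of $\pi_1(\mathbb T^0)$, and let
$G$ be the image of $\pi_1(V^0)$ in $\pi_1(Q)$.

The fiber class $h_2$ is central in $G$, and $h_2=h_1c^{\,e}$ by \eqref{GLUE}. The
$N$-fold iterate of $d$ lifts to a periodic orbit in $\wh V$, whose class we denote
by $\delta\in\pi_1(\wh V)$. It commutes with the fiber class $h_1$ of $\wh V$. The
two periodic orbits on $\mathbb T^0$ give (A3).

\subsection{The Holonomy}

We first construct a flat bundle with finite holonomy and then reglue it along
three tori.

\begin{lemma}
There is a homomorphism $\theta:\pi_1(Q)\to\Z/k$ with $\theta(h_1)=0$ and
$\theta(h_2)=1$ which vanishes on all loops in $Y=W_2\cup\dots\cup W_{N-1}$.
\end{lemma}

\begin{proof}
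The circle bundle $V_2$ is trivial, so there is a homomorphism $H_1(V_2)\to\Z/k$
sending $h_2$ to $1$. By the Poincar\'e-Hopf theorem $c=\chi(\Sigma_2)\,h_2$ in
$H_1(V_2)$. Hence $c$ is sent to $1$, and $h_1=h_2-ec$ is sent to $0$. We use this
homomorphism on $V^0$, its negative on $V^1$, and zero on the other $V^i$.

Choose an arc in $\wh\Sigma$ which joins the boundary circles number $0$ and $1$
and stays in the interior of the part corresponding to $W_0\cup W_1$, except for
its endpoints on these circles. On $\wh V$ we use the pull-back of the intersection
number with this arc. It vanishes on the fiber. For a suitable orientation of the
arc it takes the values $1,-1,0,\dots,0$ on the copies of $c$ in
$\mathbb T^0,\mathbb T^1,\dots,\mathbb T^{N-1}$.

These homomorphisms agree on every $H_1(\mathbb T^i)$, so van Kampen's theorem
gives $\theta$. It vanishes on the pieces which make up $Y$. These pieces are glued
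in the pattern of a tree, and hence $\theta$ vanishes on $\pi_1(Y)$.
\end{proof}

We start with the flat bundle with holonomy $r^\theta$. An $r$-invariant Euclidean
metric $\mathfrak m_0$ on $F$ defines a parallel fiber metric on it. Over $Y$ the
bundle is trivial.

Fix a hyperbolic matrix $g\in\mathrm{Sp}(2m,\Z)$. Cut the bundle over the boundary
torus $\Theta_0=W_{N-1}\cap W_0$ of $Y$ and reglue it by a matrix $B$. The orbit
$\delta$ crosses $\Theta_0$ exactly once, so that its new holonomy is conjugate in
$\mathrm{Sp}(2m,\Z)$ to $Br^l$ for some $l\in\{0,\dots,k-1\}$ not depending on $B$.
We take $B=gr^{-l}$. Then (A2) holds, and $B$ belongs to a finite set which is
independent of $N$.

Next choose a small ball in $F\setminus\{0\}$ whose $k$ images under the powers of
$r$ are disjoint. Using Darboux coordinates $(x_i,y_i)$ centered in this ball, cut
off the Hamiltonians $x_1^2$ and $y_1^2$ and extend them $r$-invariantly. Let
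$g_1,g_2$ be their time-$\varepsilon$ maps. They commute with $r$, fix $0$, and
converge to $\Id$ in $C^1$ as $\varepsilon\to0$. They do not commute with each
other, since near the center of the ball they are two noncommuting linear shears.

Choose disjoint simple closed curves $d_1,d_2$ in the interior of $\Sigma_+$, and
classes $x,y\in\pi_1(\Sigma_+)$, such that $x$ crosses $d_1$ once and misses $d_2$,
while $y$ crosses $d_2$ once and misses $d_1$. Here the base point lies on the arc
fixed by $\iota$. Let $\Theta_i\subset V^0$ be the torus over $d_i$. The holonomy
along $\Theta_i$ lies in $\langle r\rangle$ and commutes with $g_i$. Hence we can
cut the bundle over $\Theta_i$ and reglue it by $g_i$, for $i=1,2$.

We denote the resulting holonomy by $\rho$. It satisfies $\rho(h_1)=\Id$. With a
suitable base path in $V^0$ we have
\begin{equation}\label{RHOG}
\rho(u)=\mathsf w(u)\,r^{\theta(u)}\quad\text{for }u\in\pi_1(V^0),
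\end{equation}
where $\mathsf w:\pi_1(V^0)\to\pi_1(\Sigma_2)\to\langle g_1,g_2\rangle$ records the
crossings of $d_1$ and $d_2$. In particular $\rho(h_2)=r$, and $\rho(G)$ fixes $0$.

\begin{lemma}
If $N$ is large and $\varepsilon$ is small, then {\em (A1)} holds.
\end{lemma}

\begin{proof}
It suffices to find a fiber metric $\mathfrak m$ with
$|L_{R_0}\mathfrak m|\leq2\eta\,\mathfrak m$ for some $\eta<\mu$.

Let $s_0:W\to[0,1]$ be smooth and equal to $0$ and $1$ near the two boundary tori,
respectively. Define $s:Y\to[0,1]$ by $s=(i-2+s_0)/(N-2)$ on $W_i$. Over $Y$ we put
$$
\mathfrak m=(1-s)\,\mathfrak m_0+s\,B^*\mathfrak m_0 ,
$$
which is compatible with the regluing over $\Theta_0$. Here
$|L_{R_0}\mathfrak m|\leq C\mathfrak m/N$ with $C$ independent of $N$.

Over a fixed collar of $\Theta_i$, $i=1,2$, we interpolate in the same way between
$\mathfrak m_0$ and $g_i^*\mathfrak m_0$. This is well-defined because both metrics
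are $r$-invariant. The resulting bound does not involve $N$ and tends to $0$ with
$\varepsilon$. Everywhere else we keep the parallel metric $\mathfrak m_0$.
\end{proof}

We fix such $N$ and $\varepsilon$. At this point the triple $(Q,\alpha,\rho)$ is
admissible, and parts (1)--(3) of Proposition \ref{EXAMPLE} hold.

\subsection{Periodic Orbits in the Derived Series}

A closed geodesic may be a commutator in $\pi_1(\Sigma_2)$ while its tangent lift
winds around the fiber. The involution $\iota$ allows us to avoid this.

We have $\pi_1(\Sigma_2)=\pi_1(\Sigma_+)*\pi_1(\Sigma_-)$. The group
$\pi_1(\Sigma_+)$ is free and nonabelian, so there are nontrivial elements
$v_j\in\pi_1(\Sigma_+)^{(j)}$, and we take $v_1=[x,y]$. The product
$v_j\,\iota(v_j)$ is nontrivial and is not a proper power. It is represented by an
oriented closed geodesic in $\Sigma_2$, which defines a periodic orbit $\gamma_j$
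in $V^0$. A trivialization of the circle bundle gives
$\pi_1(V^0)=\pi_1(\Sigma_2)\times\langle h_2\rangle$, and $\gamma_j$ represents an
element
$$
u_j=\big(v_j\,\iota(v_j),\,h_2^{\,l_j}\big).
$$
Its homology class in $V^0$ is $l_jh_2$.

The isometry $\iota$ maps $v_j\,\iota(v_j)$ to the conjugate element
$\iota(v_j)\,v_j$. Its derivative therefore preserves the oriented orbit
$\gamma_j$. Since it reverses the fibers, $l_j=-l_j$. Hence $l_j=0$ and
$u_j\in G^{(j)}$.

Finally $\theta(u_1)=0$, and loops in $\Sigma_-$ do not cross $d_1$ or $d_2$. With
the crossings oriented so that $\mathsf w(x)=g_1$ and $\mathsf w(y)=g_2$, formula
\eqref{RHOG} gives $\rho(u_1)=[g_1,g_2]\neq\Id$. This completes the proof of
Proposition \ref{EXAMPLE}. \qed

\section{Proofs of the Basic Results}\label{SEC5}

\subsection{Proof of Theorem \ref{MAIN}}\label{PROOFMAIN}

Put $m=n-1$ and let $(M,\lambda_0,\omega_0)$ be associated by \eqref{MODEL} to the
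triple from Proposition \ref{EXAMPLE}. Given $j\geq1$ we apply Theorem \ref{RIGID}
to the orbits representing $\delta$, $c$, $u_1$ and $u_j$. Let $\lambda$ stabilize
$\omega\in\mathcal U$. In the following we shrink $\mathcal U$ finitely many times,
always independently of $\lambda$.

\begin{lemma}\label{H1}
We have $\rho_\omega(h_1)=\Id$.
\end{lemma}

\begin{proof}
By Theorem \ref{RIGID}(2) and Fact \ref{ANOSOV}(1) there is a homeomorphism
$\kappa$, $C^0$-close to the identity, such that
$\kappa^{-1}\rho_\omega(\delta)\kappa$ is the hyperbolic automorphism
$A=\rho(\delta)$. The map $H=\kappa^{-1}\rho_\omega(h_1)\kappa$ commutes with $A$.
By Theorem \ref{RIGID}(1) it is $C^0$-close to $\rho(h_1)=\Id$. For $z\in F$ the
points $A^iz$ and $A^iHz=HA^iz$ are therefore close for all $i\in\Z$. Since $A$ is
expansive, $Hz=z$.
\end{proof}

So far we have only $C^0$-control over $\rho_\omega(h_2)$. Lemma \ref{H1} expresses
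this map in terms of a periodic orbit, and this gives control over its derivative.

\begin{lemma}\label{FIXED}
The group $\rho_\omega(G)$ has a common fixed point $p$, and the derivatives of its
elements at $p$ commute with each other.
\end{lemma}

\begin{proof}
Lemma \ref{H1} gives $\rho_\omega(h_2)=\rho_\omega(c)^e$. By Theorem
\ref{RIGID}(2),
$$
\rho_\omega(h_2)=\kappa f\kappa^{-1},
$$
where $\kappa$ is a $C^1$-diffeomorphism which is $C^0$-close to $\Id$, and $f$ is
$C^1$-close to $\rho(c)^e=r$.

The origin is a nondegenerate fixed point of $r$. Choose $\varrho>0$ so that $r$
has no other fixed point in the closed ball of radius $2\varrho$ around $0$. Then
$f$ has exactly one fixed point in this ball. It is close to $0$, and the
derivative there is close to $r$ and so has $2m$ distinct eigenvalues. Consequently
$\rho_\omega(h_2)$ has exactly one fixed point $p$ in the ball of radius $\varrho$.
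It is close to $0$, and $d\rho_\omega(h_2)(p)$ has $2m$ distinct eigenvalues.

Let $u$ belong to a fixed finite generating set of $G$. Since $h_2$ is central,
$\rho_\omega(u)(p)$ is again a fixed point of $\rho_\omega(h_2)$. It is close to
$\rho(u)(0)=0$ and hence equals $p$. Thus all of $\rho_\omega(G)$ fixes $p$. The
derivatives at $p$ commute with a matrix with distinct eigenvalues, so they are
simultaneously diagonal over $\mathbb C$.
\end{proof}

Since $u_1\in[G,G]$, Lemma \ref{FIXED} shows that $\rho_\omega(u_1)$ fixes $p$ with
derivative $\Id$. On the other hand $\rho_\omega(u_1)$ is $C^0$-close to
$\rho(u_1)\neq\Id$ and so is not the identity. By Theorem \ref{RIGID}(4) the pair
$(\lambda,\omega)$ is not Morse-Bott. This proves (1).

For (2) take coordinates on $F$ centered at $p$. The elements of
$\rho_\omega(G^{(1)})$ have the form $z+O(|z|^2)$. The commutator of two smooth
germs of the form $z+O(|z|^{i+1})$ has the form $z+O(|z|^{2i+1})$. By induction
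$\rho_\omega(u_j)(z)=z+O(|z|^{j+1})$, and Theorem \ref{RIGID}(3) provides the
required periodic orbit. \qed

\subsection{Proof of Theorem \ref{PAIRS}}\label{PROOFPAIRS}

We shall create $2n$ independent first integrals which persist under perturbation.
They force an open set of periodic orbits.

\subsubsection{Preparing the Flow}
Let $d\lambda=c_0\,\omega$, $c_0\neq0$, on the open set $U$. There $\lambda$ is a
contact form. Choose two disjoint transverse knots in a Darboux ball in $U$. They
have disjoint neighborhoods $S^1\times B$, with $B\subset\R^{2n}$ a small ball, on
which $\lambda$ is a positive multiple of
$$
\alpha_0=d\vartheta+\tfrac12\sum(x_i\,dy_i-y_i\,dx_i).
$$
Take a positive function $f$, equal to $1$ outside a compact subset of $U$, such
that $f\lambda=\alpha_0$ near the first knot and
$f\lambda=(1+\sum x_iy_i)\,\alpha_0$ near the second. Then
$$
\lambda_s=(1-s+sf)\,\lambda,\qquad\omega_s=\omega+c_0^{-1}d(\lambda_s-\lambda)
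$$
is a stable homotopy. At $s=1$ the second knot is a hyperbolic periodic orbit. Near
the first knot $R=\partial_\vartheta$, and $\omega_1$ is a constant multiple of
$\Omega=\sum dx_i\wedge dy_i$.

After shrinking $B$, we may add to $\lambda_1$ any compactly supported one-form on
$B$, pulled back to the first neighborhood $S^1\times B$. This changes neither
$\omega_1$ nor $R$, and linear interpolation is a stable homotopy. We use this
freedom to obtain $\lambda_2$ such that near $S^1\times\{0\}$
$$
d\lambda_2=\sum_{i=1}^n i\;dx_i\wedge dy_i
+\varepsilon\,d(b_1\,dy_1+b_2\,dy_2).
$$
The functions $b_1,b_2$ are chosen as follows. Let $w_0,\dots,w_{2n-3}$ be the
coordinates other than $x_1,y_1$. We require
$$
\partial_{x_1}b_1=v_1:=y_1,\qquad
\partial_{x_2}b_2=v_2:=\frac{x_1^{2n-1}}{(2n-1)!}
+\sum_{l=0}^{2n-3}w_l\,\frac{x_1^l}{l!}.
$$

\subsubsection{The Integrals}
Write $\omega_1=c_1\Omega$ near the first knot. For small $\varepsilon$ the
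polynomial
$$
t\mapsto(d\lambda_2-t\,c_1^{-1}\omega_1)^n/\omega_1^n
$$
has simple real roots $t_1<\dots<t_n$ there. They are smooth first integrals, and
$t_i=i+\varepsilon v_i+O(\varepsilon^2)$ in $C^\infty$ for $i=1,2$. The Poisson
bracket of two first integrals, defined by
$\{I,I'\}\,\omega_1^n=n\,c_1\,dI\wedge dI'\wedge\omega_1^{n-1}$, is again a first
integral. Put
$$
I_1=\frac{t_1-1}{\varepsilon},\qquad I_2=\frac{t_2-2}{\varepsilon},\qquad
I_{l+1}=\{I_1,I_l\}\quad(2\leq l\leq2n-1).
$$
As $\varepsilon\to0$ these $2n$ functions converge in $C^\infty$, up to signs, to
$$
y_1,\quad v_2,\quad\partial_{x_1}v_2,\quad\dots,\quad\partial_{x_1}^{2n-2}v_2 .
$$
Their differentials at the origin are $dy_1,dw_0,\dots,dw_{2n-3},dx_1$. We fix
$\varepsilon>0$ so small that $I=(I_1,\dots,I_{2n})$ is a local diffeomorphism at
$0\in B$.

\subsubsection{Perturbations}
Let $(\lambda',\omega')$ be a stable Hamiltonian structure which is $C^{2n}$-close
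to $(\lambda_2,\omega_1)$. The same formulae define first integrals $I'$ of its
Reeb flow near $S^1\times\{0\}$. They involve at most $2n-1$ derivatives of the
pair, so $I'$ is $C^1$-close to $I$. The fibers of $I'$ over a small ball are
therefore circles which fill an open set, and these circles are periodic orbits.
Since $d\lambda'$ vanishes on cylinders formed by orbits, Stokes' theorem shows
that they all have the same period $T$.

The set of points where $\phi_{R'}^T(x)=x$ and $d\phi_{R'}^T(x)=\Id$ is thus closed
and nonempty. If $(\lambda',\omega')$ were Morse-Bott, this set would also be open,
and $\phi_{R'}^T$ would be the identity on $M$. This is impossible, because the
hyperbolic periodic orbit near the second knot persists. \qed

\end{document}
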